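# Exact adaptive detection boundaries for noisy directional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test a density on the sphere from observations perturbed by random rotations. Lacour and Pham Ngoc found the adaptive separation rate, up to constants, for the uniform null on $\mathbb S^2$ and smoothness $s\ge1$. Under the same assumption on the noise, we determine the exact adaptive boundary and the limiting minimax error on it. The result holds in every dimension, for every $s>0$, for every null density bounded above and below, and for any infinite set of candidate smoothness indices in a compact range. For asymptotically isotropic noise we compute the critical constant in closed form. For the uniform null, one test attains this constant without knowing the smoothness, the radius or the noise law.

## 1. The problem and earlier results

Let $\sigma$ be the uniform probability on $\mathbb S^d$, $d\ge1$. Densities and the $L^2$ norm $\|\cdot\|$ refer to $\sigma$. We observe
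$$Z_i=\Theta_iX_i,\qquad i=1,\dots,N,$$
where the $X_i$ are i.i.d. with density $f$, and the $\Theta_i$ are i.i.d. rotations independent of the $X_i$. The density of $Z_i$ is $Af(x)=\mathbb E f(\Theta_1^{-1}x)$.

Let $\mathcal H_l$ be the space of real spherical harmonics of degree $l$. Its dimension is asymptotic to $2l^{d-1}/(d-1)!$, and $A\mathcal H_l\subset\mathcal H_l$. Write $\phi_l$ for the component of $\phi$ in $\mathcal H_l$, and put
$$\lambda_l=\sqrt{1+l(l+d-1)},\qquad |\phi|_s^2=\sum_l\lambda_l^{2s}\|\phi_l\|^2 .$$
We test $f=f_0$ against the sets
$$\mathcal F(s,R,r)=\{f\text{ a density}:\ |f-f_0|_s\le R,\ \|f-f_0\|^2\ge r\}.$$
Throughout, $0<\inf f_0\le\sup f_0<\infty$, so $g=Af_0$ obeys the same bounds. No smoothness of $f_0$ is assumed. The noise condition is Assumption 1 of [LP], with $\nu=0$ allowed:

**(A)** For some $\nu\ge0$ and $c_0,C_0>0$, we have $c_0\lambda_l^{-\nu}\le\|A\phi\|\le C_0\lambda_l^{-\nu}$ for all $l$ and all unit $\phi\in\mathcal H_l$.

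Set
$$p=4\nu+d,\qquad \psi_N(s)=\Big(\frac{\log\log N}{N^2}\Big)^{2s/(4s+p)} .$$

**Best previous results.**

- Lacour and Pham Ngoc [LP, Theorems 2 and 3] prove that $\psi_N(s)$ is the adaptive rate when $d=2$, $f_0=1$ and $s\ge1$. Their upper and lower constants do not match, and their test uses the noise law. They leave other null densities aside.
- On the circle, Schluttenhofer and Johannes [SJ] give adaptive upper bounds for general nulls. For the uniform null they give lower bounds of matching order and a test that does not use the noise law. These results hold up to constants, as do the adaptive results on the real line in [BMP].
- Butucea [B] finds exact constants on the real line for supersmooth noise, and rates for polynomially smooth noise.
- Sharp non-adaptive asymptotics are known for Gaussian white noise [E], directly observed densities on an interval [I], and diagonal Gaussian inverse problems [ISS].
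- Sharp adaptive asymptotics are known for Gaussian white noise when $s$ ranges over an interval. At signal strength $\sqrt{2\log\log N}+D$, the minimax type II error at level $\alpha$ tends to $(1-\alpha)\Phi(-D)$. This is due to Ingster and Suslina [IS, Chapter 7], and to Ji and Nussbaum [JN] for unknown radius.

To my knowledge, no exact adaptive constant was known for density deconvolution with polynomially smooth noise.

## 2. Results

Let $\mathcal V_M=\bigoplus_{l\ge1,\ \lambda_l\le M}\mathcal H_l$, and let $\Pi_M$ be the $L^2(\sigma)$ projection onto it. Define
$$\langle\phi,\phi'\rangle_*=\int\frac{A\phi\,A\phi'}{g}\,d\sigma,\qquad q_{s,L}(\phi)=\|\phi\|^2-L^{-2s}|\phi|_s^2 .$$
Let $W=W_{s,L,M}$ be the symmetric operator representing $q_{s,L}$ on the Euclidean space $(\mathcal V_M,\langle\cdot,\cdot\rangle_*)$, and let $W_+$ be its positive part. With HS denoting the Hilbert–Schmidt norm, put
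$$J_M(s,L)=\|W_+\|_{\rm HS},\qquad J(s,L)=\sup_MJ_M(s,L).$$
The detection boundary is
$$r_N(s,R,u)=\inf_{L>0}\Big\{R^2L^{-2s}+\frac{\sqrt2\,u}{N}J(s,L)\Big\}.\tag{1}$$
We shall see that $r_N(s,R,u)\asymp(u/N)^{4s/(4s+p)}$.

Tests $\Delta$ take values in $[0,1]$, and $\mathbb E_0$ is expectation under the null. For a set $\mathcal A$ of alternatives, let
$$\beta_N(\alpha,\mathcal A)=\inf_{\mathbb E_0\Delta\le\alpha}\ \sup_{f\in\mathcal A}\mathbb E_f(1-\Delta),\qquad 
\mathcal R_N(\mathcal A)=\inf_\Delta\Big\{\mathbb E_0\Delta+\sup_{f\in\mathcal A}\mathbb E_f(1-\Delta)\Big\}.$$
Fix $0<s_*<s^*<\infty$, $0<R_*\le R^*<\infty$ and $\alpha\in(0,1)$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 1 (exact boundary).** *Assume (A).*

*(a) For fixed $s,R,u>0$,*
$$\beta_N\big(\alpha,\mathcal F(s,R,r_N(s,R,u))\big)\to\Phi(z_\alpha-u).$$

*(b) Let $\mathcal S\subset[s_*,s^*]$ be any infinite set. Let $m_N$ be the least number of closed intervals of length $1/\log N$ covering $\mathcal S$, and let $\tau_N=\sqrt{2\log m_N}$. For $D\in\mathbb R$ put*
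$$\mathcal A_N=\bigcup_{s\in\mathcal S}\ \bigcup_{R\in[R_*,R^*]}\mathcal F\big(s,R,r_N(s,R,\tau_N+D)\big).$$
*Then*
$$\beta_N(\alpha,\mathcal A_N)\to(1-\alpha)\Phi(-D),\qquad \mathcal R_N(\mathcal A_N)\to\Phi(-D).$$

Theorem 1 allows anisotropic noise. The boundary has a closed form when the noise is asymptotically isotropic:

**(I)** $\lambda_l^\nu\|A\phi\|\to b>0$ as $l\to\infty$, uniformly over unit $\phi\in\mathcal H_l$.

Direct observation satisfies (I) with $\nu=0$, $b=1$. The rotational Laplace law on $SO(3)$, with multipliers $(1+\varsigma^2l(l+1))^{-1}$, satisfies it with $\nu=2$, $b=\varsigma^{-2}$.

**Theorem 2 (the constant).** *Assume (A) and (I), and set*
$$C^*(s,R)=\frac{4s+p}{p}\,R^2\left(\frac{4p\,\|Af_0\|^2}{(d-1)!\,(p+2s)(p+4s)\,b^4R^4}\right)^{2s/(4s+p)} .$$
*As $u/N\to0$, uniformly in $s\in[s_*,s^*]$ and $R\in[R_*,R^*]$,*
$$r_N(s,R,u)\sim C^*(s,R)\Big(\frac{u^2}{2N^2}\Big)^{2s/(4s+p)}.\tag{2}$$
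*Consequently, if $\mathcal S\subset[s_*,s^*]$ has box dimension $\kappa>0$, then*
$$\mathcal R_N\Big(\bigcup_{s\in\mathcal S}\mathcal F\big(s,R,\ t\,\kappa^{2s/(4s+p)}C^*(s,R)\psi_N(s)\big)\Big)\to\begin{cases}1,&0<t<1,\\0,&t>1.\end{cases}$$
*In particular, $C^*$ is the critical constant whenever $\mathcal S$ contains an interval.*

The paper [LP] uses surface measure of total mass $4\pi$. In its normalisation, the critical value of the constant $\mathcal C$ in its Theorems 2 and 3 is
$$\frac{2s+2\nu+1}{2\nu+1}\,R^2\left(\frac{2\nu+1}{8\pi^2(s+2\nu+1)(2s+2\nu+1)\,b^4R^4}\right)^{s/(2s+2\nu+1)} .$$
This grows more slowly than $R^2$. Hence the constant $K$ in the condition $\mathcal C\le KR^2$ of [LP] must be allowed to depend on $R$, as the proof there also requires.

**Theorem 3 (unknown noise).** *Let $f_0=1$. There are tests $\Delta_N$, depending only on $d$, $N$ and the data, with $\mathbb E_0\Delta_N\to0$ for every noise law. Their power tends to $1$ uniformly on $\mathcal F(s,R,r)$, and uniformly for $(s,R)$ in compact subsets of $(0,\infty)^2$, in each of the following cases. Here $\epsilon>0$ is arbitrary.*

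1. *(A) holds and $r=C\psi_N(s)$, with $C$ large enough.*
2. *(A) and (I) hold and $r=(1+\epsilon)C^*(s,R)\psi_N(s)$.*
3. *$A$ is injective, $-l^{-\beta}\log\|A\phi\|\to1/\delta$ uniformly over unit $\phi\in\mathcal H_l$ for some $\beta,\delta>0$, and $r=(1+\epsilon)R^2(\frac\delta2\log N)^{-2s/\beta}$.*

*In case 3 with $1-\epsilon$ in place of $1+\epsilon$, we have $\mathcal R_N(\mathcal F(s,R,r))\to1$ for all $s,R>0$.*

Case 3 covers the supersmooth noise of [LP] and is the spherical counterpart of the constant in [B].

**What is new.** Theorems 1 and 2 replace the rate in [LP] by the exact boundary and limiting error, and remove the restrictions $s\ge1$, $d=2$ and $f_0=1$. Unlike the Gaussian results above, they treat i.i.d. data, a problem that is not diagonal in any basis, and arbitrary infinite sets $\mathcal S$. Theorem 3 shows that under (I), ignorance of the noise law does not change the adaptive constant.

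**Borrowed ideas.** Weighted quadratic tests with matching Gaussian priors go back to [E]. Aggregation over scales and truncated mixtures over scales come from [S] and [IS]. The martingale treatment of degenerate $U$-statistics is that of [H]. Testing without inverting the operator was advocated in [LLM] and [SJ].

**Conventions.** The constants $c,C>0$ may change from line to line. They do not depend on $N$, $f$, $s\in[s_*,s^*]$ or $R\in[R_*,R^*]$, and $N$ is taken large. A quantity is *negligible* if it is $O(N^{-c})$, and *moderate* if it is $O((\log N)^C)$. The product of a negligible and a moderate quantity is negligible. We write $\xi$ for a standard normal variable, and $d_K(X)=\sup_t|\mathbb P(X\le t)-\Phi(t)|$.

By the addition formula,
$$\|\phi\|_\infty^2\le CM^d\|\phi\|^2\qquad(\phi\in\mathcal V_M).\tag{3}$$
For a symmetric matrix $X$, $\|X_+\|_{\rm HS}$ is the distance from $X$ to the cone of negative semidefinite matrices. It is therefore convex and $1$-Lipschitz. Where it is positive, it is differentiable with gradient $X_+/\|X_+\|_{\rm HS}$.

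## 3. Preliminaries

### 3.1 The eigenvalue problem

**Lemma 1.** *Assume (A) and $0<L\le M$. Then $\|W_+\|_{\rm op}\le CL^{2\nu}$ and $\operatorname{rank}W_+\le CL^d$. For $L\ge C$ we have $J_M(s,L)\asymp L^{p/2}$. Moreover,*
$$J_M(s,L)\le J(s,L)\le\big(1+C(L/M)^s\big)J_M(s,L).\tag{4}$$

*Proof.* Write $q=q_{s,L}$, and note that $\|\phi\|_*\asymp\|A\phi\|$. If $q(\phi)\ge0$, then $\|\phi-\Pi_{M'}\phi\|\le(L/M')^s\|\phi\|$ for every $M'$. Taking $M'=2L$ gives
$$\|\phi\|\le C\|\Pi_{2L}\phi\|\le CL^\nu\|\phi\|_* .\tag{5}$$
Since $q(\phi)\le\|\phi\|^2$, the operator norm bound follows. The rank bound is Sylvester's law of inertia.

On the span of the $\mathcal H_l$ with $L/4<\lambda_l\le L/2$ we have $q\ge cL^{2\nu}\|\cdot\|_*^2$. This span has dimension at least $cL^d$. The Courant–Fischer principle now gives $J_M\asymp L^{2\nu+d/2}=L^{p/2}$.

The same principle shows that $J_M$ is nondecreasing in $M$. Let $M'>M$, and suppose that $q\ge\varkappa\|\cdot\|_*^2$, with $\varkappa>0$, on a $j$-dimensional subspace of $\mathcal V_{M'}$. On this subspace $q(\Pi_M\phi)\ge q(\phi)$, so $\Pi_M$ is injective on it. By (5),
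$$\|\phi-\Pi_M\phi\|_*\le CM^{-\nu}(L/M)^s\|\phi\|\le C(L/M)^s\|\phi\|_* .$$
So the $j$-th largest eigenvalue on $\mathcal V_M$ is at least $\varkappa(1+C(L/M)^s)^{-2}$. This proves (4). ∎

Both $J$ and $J_M$ are nondecreasing in $L$. They are finite convex functions of $L^{-2s}$, hence continuous. Put $\theta=\sqrt2u/N$, and let $\ell\asymp(N/u)^{2/(4s+p)}$ be large. By Lemma 1 the infimum in (1) is attained, and at a minimiser
$$L\asymp\ell,\qquad r_N(s,R,u)\asymp\theta J(s,L)\asymp\ell^{-2s},\qquad\theta\asymp\ell^{-2s-p/2}.\tag{6}$$
The same holds with $J_M$ in place of $J$ if $M/\ell\to\infty$.

### 3.2 Quadratic statistics

Put $c_N=\binom N2^{1/2}$ and $T_H=c_N^{-1}\sum_{i<j}H(Z_i,Z_j)$.

We use the Heyde–Brown inequality [HB], [Ha]. If $Y_j$ are martingale differences with $\sum\mathbb EY_j^2=1$, and $V$ is the sum of their conditional variances, then
$$d_K\Big(\sum Y_j\Big)^5\le C\Big(\sum\mathbb EY_j^4+\mathbb E(V-1)^2\Big)$$
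with an absolute constant $C$.

**Lemma 2.** *Let the $Z_i$ have law $P$. Let $H$ be bounded and symmetric, with $\mathbb EH(x,Z_1)=0$ for all $x$ and $\mathbb EH(Z_1,Z_2)^2=1$. Put $k(x)=\mathbb EH(x,Z_1)^2$. Then, with the operator norm taken on $L^2(P)$,*
$$d_K(T_H)^5\le C\big(\|H\|_{\rm op}^2+N^{-1}\|k\|_\infty+N^{-2}\|H\|_\infty^2\big).$$

*Proof.* Take $Y_j=c_N^{-1}\sum_{i<j}H(Z_i,Z_j)$. Conditioning on $Z_j$ gives
$$\sum_j\mathbb EY_j^4\le C\big(N^{-2}\mathbb EH^4+N^{-1}\mathbb Ek^2\big).$$
With $H_2(x,y)=\mathbb E[H(x,Z_1)H(y,Z_1)]$, we have
$$V=c_N^{-2}\Big(\sum_i(N-i)k(Z_i)+2\sum_{i<j}(N-j)H_2(Z_i,Z_j)\Big).$$
The summands are uncorrelated, so $\operatorname{Var}V\le C(N^{-1}\mathbb Ek^2+\mathbb EH_2^2)$. Finally, $\mathbb EH^4\le\|H\|_\infty^2$, $\mathbb Ek^2\le\|k\|_\infty$ and $\mathbb EH_2^2\le\|H\|_{\rm op}^2$. ∎

Let $P_0=g\sigma$. A *normalised kernel* is a finite sum
$$K(x,y)=\sum_ja_je_j(x)e_j(y),\qquad a_j\ge0,\quad\sum_ja_j^2=1,$$
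where the $e_j$ are bounded, centred and orthonormal in $L^2(P_0)$. Write
$$a=\max_ja_j,\qquad B=\sup_xK(x,x),\qquad\gamma=\sqrt{aB}.$$
Call $K$ *regular* if $a$ and $B/N$ are negligible and $\gamma$ is moderate.

The next lemma requires no bound on the supremum of the alternative density. This is what allows small $s$ in the upper bounds.

**Lemma 3.** *Let $K$ be normalised and let the $Z_i$ have law $P=(1+h)P_0$. Put $\eta=\|h\|_{L^2(P_0)}$ and $\mu=c_N\langle Kh,h\rangle_{L^2(P_0)}$.*

*(i) $\mathbb ET_K=\mu$ and $\operatorname{Var}T_K\le(1+\gamma\eta)^2+3\mu(a+\gamma\eta)$.*

*(ii) If $K$ is regular, $\eta$ is negligible and $\mu$ is moderate, then $d_K(T_K-\mu)$ is negligible.*

*Proof.* In this proof, unmarked norms and inner products are those of $L^2(P_0)$, and expectations are under $P$.

Let $S$ be the operator with kernel $K(x,y)^2$. It is positive semidefinite and $\langle S1,1\rangle=1$. Also $S1(x)=\sum a_j^2e_j(x)^2\le\gamma^2$, so $\|S\|_{\rm op}\le\gamma^2$ by Schur's test. Since $\mathbb EK(Z_1,Z_2)^2=\|S^{1/2}(1+h)\|^2$,
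$$\big|(\mathbb EK^2)^{1/2}-1\big|\le\gamma\eta .\tag{7}$$

Let $v=Kh$ and $m=\langle Kh,h\rangle=\mathbb Ev$. Then $\|v\|^2\le am$ and $\|v\|_\infty^2\le Bm$. Hence
$$\mathbb Ev^2\le\|v\|^2+\|v\|_\infty\|v\|\eta\le m(a+\gamma\eta).$$
Put $H(x,y)=K(x,y)-v(x)-v(y)+m$. The Hoeffding decomposition is
$$T_K=\mu+\frac{N-1}{c_N}\sum_i\big(v(Z_i)-m\big)+T_H .$$
The middle term has variance $2(N-1)\operatorname{Var}v\le3\mu(a+\gamma\eta)$. The last term is uncorrelated with it and has variance
$$\mathbb EH^2=\mathbb EK^2-2\mathbb Ev^2+m^2\le\mathbb EK^2 .$$
This proves (i).

In (ii), both $\mathbb EH^2-1$ and the variance of the middle term are negligible. By Chebyshev's inequality, it suffices to show that the three terms in Lemma 2 are negligible. For two of them, use $\|H\|_\infty\le4B$ and
$$\sup_x\mathbb EH(x,Z_1)^2\le4\sup_x\mathbb EK(x,Z_1)^2\le4(\gamma^2+B\gamma\eta).$$
On $L^2(P)$, the operator $H$ is the compression of $K$ to the centred functions, so it remains to bound the norm of $K$ on $L^2(P)$. The restriction of $K$ to $\{h\le1\}^2$ has operator norm at most $2a$. Put $h_1=(1+h)\mathbf 1_{\{h>1\}}$, so that $\|h_1\|\le2\eta$. The rest of $K$ has squared Hilbert–Schmidt norm at most
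$$2\langle Sh_1,1+h\rangle\le4\gamma\eta(1+\gamma\eta),$$
which is negligible. ∎

### 3.3 The optimal kernels

For $C\le L\le M$, write
$$Q=W_+/J_M(s,L)=\sum_ja_j\langle\phi^{(j)},\cdot\rangle_*\,\phi^{(j)},$$
where the $\phi^{(j)}\in\mathcal V_M$ are orthonormal for $\langle\cdot,\cdot\rangle_*$. The functions $e_j=A\phi^{(j)}/g$ define a normalised kernel $K_{s,L,M}$.

By (3), $\sum_je_j(x)^2\le CM^d$. Together with Lemma 1, this gives
$$a\le CL^{-d/2},\qquad B\le CL^{-d/2}M^d,\qquad\gamma\le C(M/L)^{d/2},\qquad\sum_ja_j\le CL^{d/2}.\tag{8}$$
Under $f=f_0+\phi$ we have $h=A\phi/g$, so
$$\eta=\|\phi\|_*\le C\|\phi\|,\qquad\mu=c_N\langle Q\phi,\phi\rangle_* .$$

For the proof of Theorem 1, write $\tau=\tau_N$ and fix the following parameters.

- In part (a), $u$ is fixed, $\Gamma=\log\log N$ and $\ell(s)=N^{2/(4s+p)}$.
- In part (b), $u=\tau+D$, $\Gamma=e^{\sqrt\tau}$ and $\ell(s)=(N/\tau)^{2/(4s+p)}$.

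In (b), $m_N\to\infty$ and $m_N\le C\log N$. So in both parts, for every fixed $t>0$,
$$u^2=O(\log\log N),\qquad u\Gamma^{-t}\to0,\qquad\Gamma^t=o(\log N).\tag{9}$$
The exponent $d/(4s+p)$ stays away from $0$ and $1$, so $N^c\le\ell(s)^{d/2}\le N^{1-c}$. By (8), $K_{s,L,M}$ is regular whenever $L\le M$ are both within moderate factors of $\ell(s)$.

## 4. Theorem 1: upper bounds

**The test for (b).** Cover $\mathcal S$ by $m_N$ intervals of length $1/\log N$, and choose a point $s'\in\mathcal S$ in each. Put $\rho=2s^*+p/2+2$. Use the kernels $K_{s',L',M}$ with
$$M=\Gamma\ell(s'),\qquad L'=j\,\Gamma^{-\rho}\ell(s'),\qquad j=1,\dots,\lfloor\Gamma^{\rho+1}\rfloor .$$
Reject if one of the statistics $T_K$ exceeds
$$t_N=\sqrt{2\log(m_N\Gamma^{\rho+1})}=\tau+o(1).$$
All these kernels are regular. By Lemma 3(ii), the level is at most
$$m_N\Gamma^{\rho+1}\big(\Phi(-t_N)+CN^{-c}\big)\to0 .$$

**The mean under an alternative.** Let $f=f_0+\phi\in\mathcal F(s,R,r)$ with $r=r_N(s,R,u)$, and write $\|\phi\|^2=zr$ with $z\ge1$. Let $L$ attain (1), and put $J=J(s,L)$.

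Take the point $s'$ of an interval containing $s$. Then $\ell:=\ell(s')\asymp\ell(s)$. Take a grid value $L'$ with $|L'/L-1|\le C\Gamma^{-\rho}$. Primes will mark objects built from $(s',L')$.

For $\lambda\le M$, the derivatives of $(\lambda/L)^{2s}$ in $s$ and in $\log L$ are $O(\Gamma^{2s^*+1})$. Since $|s-s'|\le\Gamma^{-\rho}$ by (9),
$$|q'-q|\le C\Gamma^{-1-p/2}\|\cdot\|^2\quad\text{on }\mathcal V_M .$$
Hence $\|W'-W\|_{\rm HS}\le C\Gamma^{-1-p/2}M^{p/2}=C\ell^{p/2}/\Gamma$, and so
$$J_M(s',L')\le(1+C/\Gamma)J .$$
Next,
$$q(\Pi_M\phi)\ge q(\phi)\ge zr-R^2L^{-2s}\ge z\theta J .$$
Since $r\asymp\theta J$, it follows that $q'(\Pi_M\phi)\ge(1-C/\Gamma)z\theta J$. Because $W'_+\succeq W'$,
$$\langle Q'\Pi_M\phi,\Pi_M\phi\rangle_*\ge(1-C/\Gamma)z\theta .$$
For the high frequencies, (6) and (8) give
$$\|Q'^{1/2}(\phi-\Pi_M\phi)\|_*^2\le C\ell^{-d/2}M^{-2s-2\nu}\le C\Gamma^{-2s_*}\theta .$$
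Now use the triangle inequality, $c_N\theta=u\sqrt{1-1/N}$ and (9). The mean of $T_{K'}$ satisfies
$$\mu\ge zu(1-C\Gamma^{-c})\ge u-o(1).\tag{10}$$

**Power.** If $\mu\le\log N$, then $z$ is moderate by (10), so $\eta\le C\sqrt{zr}$ is negligible. Lemma 3(ii) gives
$$\mathbb P_f(T_{K'}\le t_N)\le\Phi(t_N-\mu)+o(1)\le\Phi(-D)+o(1).$$
If $\mu>\log N$, use $\eta\le C$ and $\gamma\le C\Gamma^{d/2}$. By Lemma 3(i) and Chebyshev's inequality, the same probability is at most $C(\Gamma^d+\mu\Gamma^{d/2})/\mu^2=o(1)$.

Thus $\limsup\mathcal R_N(\mathcal A_N)\le\Phi(-D)$. Rejecting in addition with independent probability $\alpha-o(1)$ gives $\limsup\beta_N(\alpha,\mathcal A_N)\le(1-\alpha)\Phi(-D)$.

For (a), use the single kernel $K_{s,L,\Gamma\ell(s)}$ with threshold $z_\alpha+o(1)$. The same argument, with $(s',L')=(s,L)$, bounds the type II error by $\Phi(z_\alpha-u)+o(1)$. ∎

## 5. Theorem 1: lower bounds

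Fix $R$ and $\epsilon>0$. Constants in this section may depend on $\epsilon$. Put
$$w=(1-1/\Gamma)(u+\epsilon)=u+\epsilon+o(1),\qquad t_0=4w+\sqrt{\log\log N},$$
$$\Psi(t)=e^{wt-w^2/2}\,\mathbf 1_{\{t\le t_0\}} .$$

### 5.1 One smoothness index

**Proposition 4.** *For each $s$ there are a prior on $\mathcal F(s,R,r_N(s,R,u))$ and a kernel $K_s=K_{s,L,\Gamma\ell(s)}$ with $L\asymp\ell(s)$ such that the likelihood ratio $\Lambda_s$ of the mixture satisfies*
$$\mathbb E_0\big(\Lambda_s-\Psi(T_{K_s})\big)^2\to0\quad\text{uniformly in }s .$$

*Proof.* **Step 1: the saddle point.** Put $\ell=\ell(s)$, $M=\Gamma\ell$ and $\theta_1=\sqrt2(u+\epsilon)/N$. Let $L$ minimise $R^2L^{-2s}+\theta_1J_M(s,L)$, and call the minimum $r_1$. By (4), (6) and (9), we have $L\asymp\ell$ and
$$r_N(s,R,u)\le R^2L^{-2s}+\theta(1+C\Gamma^{-s_*})J_M(s,L)\le(1-c/u)\,r_1 .\tag{11}$$

Let $U$ and $V$ represent $\|\cdot\|^2$ and $|\cdot|_s^2$ on $(\mathcal V_M,\langle\cdot,\cdot\rangle_*)$, so that $W=U-L^{-2s}V$. Differentiate the minimised function with respect to $L^{-2s}$, and then use $\operatorname{tr}(WQ)=J_M$. This gives
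$$\theta_1\operatorname{tr}(VQ)=R^2,\qquad\theta_1\operatorname{tr}(UQ)=r_1 .\tag{12}$$

**Step 2: the prior.** Let $\phi$ be centred Gaussian in this Euclidean space, with covariance
$$(1-1/\Gamma)\theta_1Q=(\sqrt2w/N)\,Q .$$
By (12), the three variables
$$|\phi|_s^2,\qquad\|\phi\|^2/r_1,\qquad\mu(\phi)=c_N\langle Q\phi,\phi\rangle_*$$
have means $(1-1/\Gamma)R^2$, $1-1/\Gamma$ and $w\sqrt{1-1/N}$.

For symmetric $X$ we have $\operatorname{Var}\langle X\phi,\phi\rangle_*\le2\theta_1^2\|X\|_{\rm op}^2$. Moreover,
$$\|V\|_{\rm op}\le CM^{2s+2\nu},\qquad\|U\|_{\rm op}\le CM^{2\nu},\qquad\|Q\|_{\rm op}\le C\ell^{-d/2}.$$
So all three variances are $O(\Gamma^C\ell^{-d})$, which is negligible.

By (3) and (A), for each $x$,
$$\operatorname{Var}\phi(x)\le C\theta_1\ell^{-d/2}M^{d+2\nu}\le C\Gamma^C\ell^{-2s},$$
which is also negligible. By Bernstein's inequality on great circles, $\phi$ is $M\|\phi\|_\infty$-Lipschitz. So $\|\phi\|_\infty$ is at most twice the maximum of $|\phi|$ on a $1/(2M)$-net with $O(M^d)$ points. The Gaussian tail bound then shows that $\mathbb P(\|\phi\|_\infty>\inf f_0)$ is negligible.

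Let $\Omega$ be the event
$$|\phi|_s\le R,\qquad r_N(s,R,u)\le\|\phi\|^2\le2r_1,\qquad\|\phi\|_\infty\le\inf f_0,\qquad|\mu(\phi)-w|\le N^{-c},$$
with $c$ small. By (9), (11) and Chebyshev's inequality, $\mathbb P(\Omega^c)$ is negligible.

The prior is the law of $f_0+\phi$ given $\Omega$. It is supported on densities in the required alternative. Write $T=T_{K_s}$. By Lemma 3(ii), $d_K(T)$ is negligible under the null, and $d_K(T-w)$ is negligible under the mixture.

**Step 3: the second moment.** Let $\phi'$ be an independent copy of $\phi$, with corresponding event $\Omega'$. On $\Omega\cap\Omega'$,
$$1+\langle\phi,\phi'\rangle_*=\int A(f_0+\phi)\,A(f_0+\phi')\,g^{-1}d\sigma\ge0 .$$
Therefore
$$\mathbb E_0\Lambda_s^2=\mathbb E\big[(1+\langle\phi,\phi'\rangle_*)^N\mid\Omega\cap\Omega'\big]\le\frac{\mathbb Ee^{N\langle\phi,\phi'\rangle_*}}{\mathbb P(\Omega)^2}=\frac{\prod_j(1-2w^2a_j^2)^{-1/2}}{\mathbb P(\Omega)^2}.$$
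The product equals $\exp(w^2+O(w^4a^2))$, and $e^{w^2}$ is moderate. Hence
$$\mathbb E_0\Lambda_s^2\le e^{w^2}+O(N^{-c}).$$

**Step 4: identifying the likelihood ratio.** By (9), $\Psi$ and $\Psi^2$ have moderate total variation. Integrating by parts and using Step 2,
$$\mathbb E_0\Psi(T)^2=\mathbb E\Psi(\xi)^2+O(N^{-c}),\qquad\mathbb E_0[\Lambda_s\Psi(T)]=\mathbb E\Psi(\xi+w)+O(N^{-c}).$$
Both Gaussian expectations equal $e^{w^2}\Phi(t_0-2w)$. Expanding the square gives
$$\mathbb E_0(\Lambda_s-\Psi(T))^2\le e^{w^2}\Phi(2w-t_0)+O(N^{-c})\le(\log N)^{-1/2}+O(N^{-c}).\qquad∎$$

**Lower bound in (a).** Here $w\to u+\epsilon$. Put $k=e^{wz_\alpha-w^2/2}$. By Proposition 4, every test satisfies
$$k\,\mathbb E_0\Delta+\mathbb E_0[(1-\Delta)\Lambda_s]\ge\mathbb E_0\min(k,\Lambda_s)=k\alpha+\Phi(z_\alpha-w)+o(1).$$
So a test of level $\alpha$ has maximal type II error at least $\Phi(z_\alpha-u-\epsilon)-o(1)$. Let $\epsilon\downarrow0$. ∎

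### 5.2 Lower bound in (b)

Choose a maximal $\Gamma/\log N$-separated subset $s_1<\dots<s_n$ of $\mathcal S$. Then $n\ge m_N/(2\Gamma+1)$. Write $K_i$, $T_i$ and $\Lambda_i$ for the objects of Proposition 4 at $s_i$.

**The statistics are almost pairwise independent.** For $i<j$ we have $\ell(s_j)/\ell(s_i)\le e^{-c\Gamma}$. By (8),
$$0\le\mathbb E_0T_iT_j=\operatorname{tr}(K_iK_j)\le\|K_i\|_{\rm op}\operatorname{tr}K_j\le Ce^{-c\Gamma}.$$
For a unit vector $(t_1,t_2)$, the kernel $t_1K_i+t_2K_j$ therefore has norm $1+O(e^{-c\Gamma})$ in $L^2(P_0\otimes P_0)$. After normalisation, its statistic has negligible $d_K$, by Lemma 2 and regularity.

If $X$ is centred with unit variance, its Wasserstein-$1$ distance to $\xi$ is at most
$$\int\min(d_K(X),y^{-2})\,dy=4\sqrt{d_K(X)} .$$
It follows that, for all $t\in\mathbb R^2$,
$$\big|\mathbb E_0e^{\mathrm i(t_1T_i+t_2T_j)}-e^{-|t|^2/2}\big|\le C|t|\zeta_N,\qquad\zeta_N=N^{-c}+e^{-c\Gamma}.\tag{13}$$
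We have $\tau^2=O(\log\log N)$ and $\tau^2=(\log\Gamma)^4$. Hence $\zeta_Ne^{C\tau^2}\to0$ for every $C$.

**Truncation.** Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[0,\tau-2\epsilon]$ and supported in $[-1,\tau-\epsilon]$. Choose it with its first three derivatives bounded independently of $N$. Put
$$F(t)=e^{wt-w^2/2}\chi(t)\le\Psi(t).$$
Then
$$1\ge\pi_N:=\mathbb EF(\xi)=\mathbb E\chi(\xi+w)\ge\Phi(-D-3\epsilon)-o(1).$$

Three integrations by parts give $|\widehat F(t)|\le e^{C\tau^2}(1+|t|)^{-3}$. By Fourier inversion and (13), uniformly in $i\ne j$,
$$\mathbb E_0F(T_i)=\pi_N+o(1),\qquad\mathbb E_0[F(T_i)F(T_j)]=\pi_N^2+o(1).$$
Also
$$\|F\|_\infty\le e^{(\tau-\epsilon)^2/2}=m_Ne^{-\epsilon\tau+\epsilon^2/2}=o(n),$$
so $\mathbb E_0F(T_i)^2=o(n)$. Thus $\bar F=n^{-1}\sum_iF(T_i)$ satisfies $\mathbb E_0(\bar F-\pi_N)^2\to0$.

By Proposition 4, uniformly over all tests,
$$\begin{aligned}\sup_{f\in\mathcal A_N}\mathbb E_f(1-\Delta)&\ge\frac1n\sum_i\mathbb E_0[(1-\Delta)\Lambda_i]\\&\ge\mathbb E_0[(1-\Delta)\bar F]-o(1)\\&\ge(1-\mathbb E_0\Delta)\,\Phi(-D-3\epsilon)-o(1).\end{aligned}$$
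Letting $\epsilon\downarrow0$ gives both lower bounds in (b). Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

We use a commutator argument of the kind familiar from Szegő limit theorems. Let $L\to\infty$, and write $X\approx Y$ if $\|X-Y\|_{\rm HS}=o(L^{d/2})$ as operators on $L^2(\sigma)$. Bounded functions on the sphere act by multiplication.

Let $\omega$ be a bounded, piecewise continuous, compactly supported function on $[0,\infty)$. Let $\mathcal M_\omega$ act as $\omega(\lambda_l/L)$ on $\mathcal H_l$ for $l\ge1$, and as $0$ on constants. The addition formula and a Riemann sum give, for bounded $v$,
$$\|v\mathcal M_\omega\|_{\rm HS}=\|\mathcal M_\omega v\|_{\rm HS}=\|v\|\,\|\mathcal M_\omega\|_{\rm HS},\qquad
\frac{\|\mathcal M_\omega\|_{\rm HS}^2}{L^d}\to\frac2{(d-1)!}\int_0^\infty\omega(t)^2t^{d-1}dt .\tag{14}$$

We claim that
$$g\mathcal M_\omega\approx\mathcal M_\omega g .\tag{15}$$
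By (14) and approximation in $L^2$, it suffices to prove this when $g$ is a polynomial and $\omega\in C_c(0,\infty)$. Multiplication by a polynomial of degree $j$ changes the harmonic degree by at most $j$. The commutator then has operator norm $o(1)$ and rank $O(L^d)$, which proves (15).

To obtain uniformity in $s$, let $s=s_L\to\bar s\in[s_*,s^*]$. Fix $k\ge1$, and put $M=kL$ and $\Pi=\Pi_M$. Make the change of variable $\phi\mapsto A\phi$ on $\mathcal V_M$. The inner product $\langle\cdot,\cdot\rangle_*$ and the form $q_{s,L}$ are then represented by
$$G=\Pi g^{-1}\Pi,\qquad Y=\bigoplus_l\big(1-(\lambda_l/L)^{2s}\big)(A_lA_l^*)^{-1},$$
where $A_l=A|_{\mathcal H_l}$. Thus
$$J_M(s,L)=\|(G^{-1/2}YG^{-1/2})_+\|_{\rm HS}.$$
The operators $G$ and $G^{-1}$ are uniformly bounded on $\mathcal V_M$. By (A) and (I),
$$b^2L^{-2\nu}Y\approx\mathcal M_\omega,\qquad\omega(t)=t^{2\nu}(1-t^{2\bar s})\mathbf 1_{\{t\le k\}} .$$
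Applying (15) to $\Pi$ gives $G\,\Pi g\Pi\approx\Pi$. Hence $G^{-1}\approx\Pi g\Pi$.

Put $X_1=G^{-1/2}\mathcal M_{\omega_+}G^{-1/2}$ and $X_2=G^{-1/2}\mathcal M_{\omega_-}G^{-1/2}$. Both are positive semidefinite. By (14) and (15),
$$\operatorname{tr}(X_1X_2)=\operatorname{tr}(\mathcal M_{\omega_+}g\mathcal M_{\omega_-}g)+o(L^d)=o(L^d),$$
$$\|X_1\|_{\rm HS}^2=\operatorname{tr}(\mathcal M_{\omega_+}g\mathcal M_{\omega_+}g)+o(L^d)=\|g\|^2\|\mathcal M_{\omega_+}\|_{\rm HS}^2+o(L^d).$$
Moreover,
$$\frac{\operatorname{tr}((X_1-X_2)X_1)}{\|X_1\|_{\rm HS}}\le\|(X_1-X_2)_+\|_{\rm HS}\le\|X_1\|_{\rm HS}.$$
Therefore $J_M(s,L)\sim b^{-2}L^{2\nu}\|g\|\,\|\mathcal M_{\omega_+}\|_{\rm HS}$. The right side does not depend on $k$. Letting $k\to\infty$ in (4) gives the same asymptotics for $J$. Since
$$\int_0^1t^{p-1}(1-t^{2s})^2dt=\frac{8s^2}{p(p+2s)(p+4s)},$$
we obtain, uniformly in $s$,
$$J(s,L)\sim j_sL^{p/2},\qquad j_s=\frac{4s\|g\|}{b^2\sqrt{(d-1)!\,p(p+2s)(p+4s)}} .\tag{16}$$
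By (6),
$$r_N(s,R,u)\sim\min_{L>0}\big\{R^2L^{-2s}+\theta j_sL^{p/2}\big\}=\frac{4s+p}pR^2\Big(\frac{p\,\theta j_s}{4sR^2}\Big)^{4s/(4s+p)} .$$
This is (2).

If $\mathcal S$ has box dimension $\kappa>0$, then $(\tau_N+D)^2\sim2\kappa\log\log N$ for every fixed $D$. The stated separation is therefore eventually below $r_N(s,R,\tau_N+D)$ for all $s\in\mathcal S$ if $t<1$, and above it if $t>1$. Apply Theorem 1(b), and let $D\to-\infty$ or $D\to+\infty$ respectively. ∎

## 7. Proof of Theorem 3

Here $g=1$ for every noise law.

**The test.** Put $k=\lceil\log\log N\rceil$. Consider all triples $(s',\nu',L')$ with
$$s'\in k^{-1}\mathbb Z\cap(0,k],\qquad\nu'\in k^{-1}\mathbb Z\cap[0,k],$$
$$\log L'\in k^{-1}\mathbb Z,\qquad(\log N)^7\le L'^{\,d}\le N^2(\log N)^{-7}.$$
Their number is $n=(\log N)^{1+o(1)}$.

For each triple, put $\omega(t)=t^{2\nu'}(1-t^{2s'})_+$. Let $K$ be the kernel of $\mathcal M_\omega/\|\mathcal M_\omega\|_{\rm HS}$ at scale $L'$. The test $\Delta_N$ rejects if some $T_K$ exceeds $\sqrt{2\log n}$. This threshold is asymptotic to $u:=\sqrt{2\log\log N}$.

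**Level.** We have $0\le\omega\le1$, and $\omega\ge ck^{-2}$ on $[1-2/k,1-1/k]$. So $\|\mathcal M_\omega\|_{\rm HS}^2\ge ck^{-5}L'^{\,d}$, and hence
$$a^2\le Ck^5L'^{-d},\qquad B^2\le Ck^5L'^{\,d}.$$
By rotation invariance, $\mathbb E_0K(x,Z_1)^2=1$ for all $x$. Lemma 2 gives $d_K(T_K)\le Ck(\log N)^{-7/5}=o(1/n)$. A union bound shows that $\mathbb E_0\Delta_N\to0$.

**A criterion for power.** Under $f=1+\phi$, the mean of $T_K$ is
$$\mu=\frac{c_N}{\|\mathcal M_\omega\|_{\rm HS}}\sum_{l\ge1}\omega(\lambda_l/L')\,\|A\phi_l\|^2 .$$
If $(s',\nu')$ stays in a compact subset of $(0,\infty)\times[0,\infty)$, then $\|\mathcal M_\omega\|_{\rm HS}\asymp L'^{\,d/2}$ and $\gamma=O(1)$. Since $\eta\le R$, Lemma 3(i) gives $\operatorname{Var}T_K\le C(1+\mu)$. By Chebyshev's inequality, it suffices to find one such triple with $\mu\ge(1+c)u$.

One triple handles the low frequencies. Take $s'=1$, $\nu'=0$ and $L'\sim e^{\sqrt{\log N}}$, and put $M_1=L'/2$. For this triple,
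$$\mu\ge N^{1-o(1)}\|A\Pi_{M_1}\phi\|^2 .\tag{17}$$

**Case 1.** Let $L$ attain $r_0=r_N(s,R,u)\asymp\psi_N(s)$, and put $J=J(s,L)$. Since $N^c\le L^d\le N^{2-c}$, we may take the nearest grid values $s'\ge s$, $\nu'\le\nu$ and $L'\ge L$. Then
$$\omega(\lambda/L')\ge(\lambda/L')^{2\nu}\big(1-(\lambda/L)^{2s}\big)_+ .\tag{18}$$
By (A),
$$\mu\ge cNL^{-p/2}\big(\|\phi\|^2-R^2L^{-2s}\big).$$
By (6), this is at least $2u$ when $\|\phi\|^2\ge C\psi_N(s)$ with $C$ large.

**Case 2.** By (2), it suffices to treat $\|\phi\|^2\ge(1+\epsilon)r_0$ for arbitrary $\epsilon>0$. Note that $r_0\ge N^{-1+c}$. If $\|\Pi_{M_1}\phi\|^2\ge\epsilon r_0/2$, then (17) and (A) give $\mu\ge N^{c}$.

Otherwise, use the triple from case 1. By (14) and (16), $\|\mathcal M_\omega\|_{\rm HS}\sim b^2L^{-2\nu}J$. Apply (I) and (18) to the degrees with $\lambda_l>M_1$. This gives
$$\mu\ge(1-o(1))\frac{c_N}{J}\Big(\|\phi\|^2-\frac{\epsilon r_0}2-R^2L^{-2s}\Big)\ge(1-o(1))\,c_N\theta\Big(1+\frac\epsilon2\Big)\ge\Big(1+\frac\epsilon3\Big)u .$$

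**Case 3.** Put $\ell=(\frac\delta2\log N)^{1/\beta}$, and suppose $\|\phi\|^2\ge(1+\epsilon)R^2\ell^{-2s}$. For small $\epsilon'>0$, the Sobolev bound gives $\|\Pi_{(1-\epsilon')\ell}\,\phi\|^2\ge c\ell^{-2s}$. Since $\ell\le M_1$,
$$\|A\Pi_{M_1}\phi\|^2\ge N^{-(1-\epsilon')^\beta-o(1)} .$$
Then (17) gives $\mu\ge N^c$.

For the converse, take $l=\lceil(1+\epsilon')\ell\rceil$. There is a unit $Y\in\mathcal H_l$ with $\|Y\|_\infty\le C\sqrt{\log l}$. Indeed, an isotropic Gaussian element of $\mathcal H_l$ with pointwise variance $1$ has norm at least $1/2$ with probability bounded below. By the net argument in Proposition 4, its supremum norm is at most $C\sqrt{\log l}$ with probability tending to $1$.

For small $\epsilon'$ and large $N$, the function $f=1+R\lambda_l^{-s}Y$ is therefore a density in $\mathcal F(s,R,(1-\epsilon)R^2\ell^{-2s})$. It satisfies
$$N\|A(f-1)\|^2\le N^{1-(1+\epsilon')^\beta+o(1)}\to0 .$$
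The chi-square divergence of the sample from the null is $(1+\|A(f-1)\|^2)^N-1$, which tends to $0$. Hence $\mathcal R_N\to1$. ∎
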